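\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbf{E}}

\begin{document}
\title{Edge Coloring of Multigraphs with Delays and Short Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2007, Alon and Asodi showed that a simple bipartite graph of maximum degree $\Delta$ has an edge coloring with delays that uses $\Delta+o(\Delta)$ colors. Ross, Bambos, Kumaran, Saniee and Widjaja had conjectured this bound for all bipartite multigraphs. We prove their conjecture, with $\Delta+O(\Delta^{1-c})$ colors for an absolute constant $c>0$. We also allow color lists whose lengths depend on the degrees of the two ends, as in the theorems of Borodin, Kostochka and Woodall and of Yokoi. Both statements follow from a theorem on full rainbow matchings that restricts neither the edge multiplicities nor the number of color classes.
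\end{abstract}

\section{Introduction}
Let $G=(S,T;E)$ be a bipartite graph%
\footnote{Graphs are finite and loopless. They may have parallel edges unless they are called simple.}
in which every edge $e$ has an integer {\em delay} $\tau(e)$. A {\em delay $k$-coloring} is a map $\varphi:E\to\Z_k$ such that edges with a common end in $S$ have distinct values of $\varphi$, and edges with a common end in $T$ have distinct values of $\varphi+\tau$ in $\Z_k$. It describes a schedule of period $k$ in which no two messages leave the same transmitter, or reach the same receiver, at the same time.

When all delays are zero, this is ordinary edge coloring. In that case $\Delta(G)$ colors suffice, where $\Delta(G)$ is the maximum degree, and Galvin \cite{Galvin} showed that arbitrary lists of this length suffice too. In fact, the length only has to match the degrees $d_G(s)$ and $d_G(t)$ of the two ends.

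\begin{theorem}[Borodin, Kostochka and Woodall \cite{BKW}]\label{thm:BKW}
The edges of a bipartite graph $G$ can be properly colored from any lists with $|L(e)|\geq\max\{d_G(s),d_G(t)\}$ for all edges $e=st$.
\end{theorem}

Yokoi \cite{Yokoi} carried these shorter lists over to supermodular coloring.

With delays, $\Delta(G)$ colors may be too few, as two parallel edges with delays $0$ and $1$ show. A greedy argument works with $2\Delta(G)-1$ colors. Ross, Bambos, Kumaran, Saniee and Widjaja conjectured that $\Delta(G)+o(\Delta(G))$ colors always suffice, and Haxell, Wilfong and Winkler conjectured that even $\Delta(G)+1$ do (see \cite{AA} for both). The second conjecture is known in special cases, including maximum degree three \cite{Geo} and four \cite{EK}. The first is known when there are no parallel edges.

\begin{theorem}[Alon and Asodi \cite{AA}]\label{thm:AA}
A simple bipartite graph of maximum degree $\Delta$, with arbitrary delays, has a delay $k$-coloring with $k=\Delta+o(\Delta)$.
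\end{theorem}

Delay coloring is a special case of a rainbow matching problem. Let the edge set of a graph be partitioned into {\em classes} $E_1,\dots,E_n$. A {\em full rainbow matching} is a matching with exactly one edge in each class. Suppose that every class is itself a matching. Then classes of size $n+o(n)$ force a full rainbow matching. This was proved by Pokrovskiy \cite{Pok} for bipartite graphs and by Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} in general. Delcourt and Postle \cite{DP} showed that size $\Delta+o(\Delta)$ is enough, however large $n$ is, provided that edge multiplicities are at most $\Delta^{1-\beta}$ for a fixed $\beta>0$. (Exact versions that they conjectured were disproved by Wdowinski \cite{Wdo}.) Kahn's theorem on the list chromatic index of multigraphs \cite{Kahn} allows both many classes and large multiplicities, but it concerns the instances that come from list edge coloring, where an edge has the same color at both ends.

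Our main result removes all of these restrictions. For a graph $G=(V,E)$, let $\delta(v)$ be the set of edges at $v$, and let $E(u,v)$ be the set of edges joining $u$ and $v$. For $x\in\R^E$ and $X\subseteq E$, write $x(X)=\sum_{e\in X}x_e$. The {\em matching polytope} $\MP(G)$ is the convex hull of the indicator vectors $\one_M$ of matchings $M$. If $G$ is bipartite, it consists of all $x\geq0$ with $x(\delta(v))\leq1$ for every $v$.

\begin{theorem}[\bf Main Theorem]\label{thm:main}
There are absolute constants $c\in(0,1)$ and $D_0$ such that the following holds for every $D\geq D_0$. Let $G$ be a graph with classes $E_1,\dots,E_n$. Suppose that some $x\in\MP(G)$ satisfies
\[x(E_i)\geq1+D^{-c}\qquad\text{and}\qquad x(E_i\cap\delta(v))\leq1/D\]
for every class $E_i$ and vertex $v$. Then $G$ has a full rainbow matching.
\end{theorem}

The second inequality cannot be omitted. Take four disjoint paths with three edges each. Let the two outer edges of each path form a class, and let the four middle edges form a fifth class. Weights $2/3$ on the outer edges and $1/3$ on the middle ones give every class weight $4/3$, yet there is no full rainbow matching.

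Theorem~\ref{thm:main} proves the conjecture of Ross et al., and shows that Theorem~\ref{thm:BKW} survives asymptotically in the presence of delays.

\begin{corollary}\label{cor:delay}
Let $G=(S,T;E)$ be a bipartite graph with arbitrary delays, and let $D\geq D_0$. Suppose that each edge $e=st$ has a list $L(e)\subseteq\Z_k$ with
\[|L(e)|\geq(1+D^{-c})\max\{d_G(s),d_G(t),D\}.\]
Then $G$ has a delay $k$-coloring with $\varphi(e)\in L(e)$ for all $e$. In particular, if $\Delta=\Delta(G)\geq D_0$, then $G$ has a delay $k$-coloring for every $k\geq\Delta+\Delta^{1-c}$.
\end{corollary}
\begin{proof}
Form a bipartite graph $G'$ on $(S\cup T)\times\Z_k$ with one class for each edge $e=st$. For every $a\in L(e)$, this class has an edge from $(s,a)$ to $(t,a+\tau(e))$, of weight $1/\max\{d_G(s),d_G(t),D\}$. Each class is a matching of total weight at least $1+D^{-c}$, and no edge has weight above $1/D$. A vertex $(v,a)$ meets at most $d_G(v)$ edges, each of weight at most $1/d_G(v)$, so the weights lie in $\MP(G')$. A full rainbow matching of $G'$ is the required coloring. For the last statement, take $D=\Delta$ and $L(e)=\Z_k$.
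\end{proof}

If the fractional chromatic index of $G$ is at most $D$, then the constant vector $1/D$ lies in $\MP(G)$. This gives a second consequence.

\begin{corollary}\label{cor:rainbow}
Let $G$ have fractional chromatic index at most $D$, where $D\geq D_0$. If every class is a matching of size at least $D+D^{1-c}$, then $G$ has a full rainbow matching.
\end{corollary}

A union of $n$ matchings has chromatic index at most $n$, so Corollary~\ref{cor:rainbow} contains the bound $n+o(n)$ of \cite{Pok,MPS}. It also contains the asymptotic bound of \cite{Kahn}: take one copy of the graph for each color, and let the class of $e$ consist of its copies for the colors in $L(e)$.

\smallskip
The plan of our proof resembles that of Yokoi \cite{Yokoi}. That paper starts from a known sufficient condition stated in terms of auxiliary functions. It groups the elements that are tied together into ``bunches,'' leaves the others as singletons, and builds the auxiliary functions from well-chosen matchings in graphs made of the bunches. We do the same, with the heavy sets of parallel edges as bunches. The two tools used there, Galvin's kernel argument and a Hall-type matching lemma, do not accommodate delays.

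Our sufficient condition comes from \cite{DP}. Our matching is found by repeatedly merging two matchings along broken alternating paths, a device of Arora, Frieze and Kaplan \cite{AFK} (see also \cite{CVZ}). Treating heavy pairs through the matching polytope and light pairs by the nibble goes back to Kahn and Kayll \cite{KK}, who bounded the total size of a cover. We have to serve every single class, so our errors must not depend on the size of the graph. We also have to compensate classes whose edges join negatively correlated vertices.

\smallskip
Section~\ref{sec:key} reduces Theorem~\ref{thm:main} to a key lemma. Section~\ref{sec:bunch} defines bunches and states a rounding property of the graph they form. Section~\ref{sec:proof} derives the key lemma from this property, which is then proved in Section~\ref{sec:round}.

\section{Key Lemma}\label{sec:key}
From now on, $\gamma>0$ is assumed to be smaller than a suitable absolute constant.

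We use two known results. The first is the bipartite matching theorem of Delcourt and Postle, specialized to $4$-uniform hypergraphs with no forbidden submatchings.

\begin{theorem}[Delcourt and Postle \cite{DP}]\label{thm:DP}
There are constants $\alpha\in(0,1)$ and $q_0$ such that the following holds for every integer $q\geq q_0$. Consider a $4$-uniform hypergraph on a disjoint union $A\cup B$ in which every hyperedge has exactly one vertex in $A$. Suppose that all degrees in $A$ are at least $q+q^{1-\alpha}$, all degrees in $B$ are at most $q$, and any two vertices lie together in at most $q^{1/2}$ hyperedges. Then some matching covers $A$.
\end{theorem}

\begin{theorem}[Beck and Fiala \cite{BF}]\label{thm:BF}
Let $\mathcal X$ be a family of subsets of a finite set $E$ such that each element lies in at most $t$ members. For every $x\in\R^E$, there is a vector $m$ with $m_e\in\{\lfloor x_e\rfloor,\lceil x_e\rceil\}$ for all $e\in E$ and $|m(X)-x(X)|\leq t$ for all $X\in\mathcal X$.
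\end{theorem}

Together they reduce our task to finding an auxiliary function $z$.

\begin{proposition}\label{prop:suff}
Let $G=(V,E)$ be a graph with classes $E_1,\dots,E_n$. Suppose that $z:E\to\R_{\geq0}$ has the following two properties.
\begin{enumerate}
\item[\rm (i)] $z(\delta(v))\leq1$ and $z(E_i\cap\delta(v))\leq\gamma$ for all $v$ and $i$.
\item[\rm (ii)] If $z(E(u,v))>\gamma$, then $z$ vanishes on $(\delta(u)\cup\delta(v))\setminus E(u,v)$.
\end{enumerate}
If $z(E_i)\geq1+14\gamma^{\alpha}$ for all $i$, then $G$ has a full rainbow matching.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:BF} to $z/\gamma$ and the sets $E_i$, $\delta(v)$, $E(u,v)$ and $E_i\cap\delta(v)$, with $t=6$. The resulting vector $m$ is nonnegative and vanishes wherever $z$ does.

By (ii), the pairs $\{u,v\}$ with $z(E(u,v))>\gamma$ are disjoint. Obtain $V_0$ from $V$ by removing one vertex of each such pair. Let $A=\{1,\dots,n\}$. For every edge $e=uv\in E_i$, create $m_e$ hyperedges. Each consists of $i$, the set $\{u,v\}\cap V_0$, and enough new vertices of its own to have size four. Let $B$ consist of $V_0$ and the new vertices.

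Put $q=\lfloor1/\gamma\rfloor+6$. Degrees in $B$ are at most $q$, and two vertices lie together in at most $7\leq q^{1/2}$ hyperedges. Degrees in $A$ are at least
\[\gamma^{-1}+14\gamma^{\alpha-1}-6\ \geq\ \gamma^{-1}+6+2\gamma^{\alpha-1}\ \geq\ q+q^{1-\alpha}.\]
So Theorem~\ref{thm:DP} selects one edge with $z_e>0$ from each class, no two of which meet in $V_0$. Suppose that two of them meet in a vertex $u$ removed from a pair $\{u,v\}$. By (ii), both lie in $E(u,v)$, so they also meet in $v\in V_0$, a contradiction.
\end{proof}

The vector $x$ in Theorem~\ref{thm:main} has property (i) but in general not (ii). The following lemma obtains (ii) at a small cost to every class.

\begin{lemma}[\bf Key Lemma]\label{lem:key}
Let $x\in\MP(G)$ satisfy $1\leq x(E_i)\leq2$ and $x(E_i\cap\delta(v))\leq\gamma^{36}$ for all $i$ and $v$. Then some $z:E\to\R_{\geq0}$ satisfies {\rm (i)}, {\rm (ii)} and $z(E_i)\geq x(E_i)-10\gamma$ for all $i$.
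\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=\alpha/37$ and $\gamma=D^{-1/36}$. Decreasing coordinates toward zero does not leave $\MP(G)$, so we may assume that $x(E_i)=1+D^{-c}$ for all $i$. For large $D$ we have $D^{-c}\geq24\gamma^\alpha\geq14\gamma^\alpha+10\gamma$. Hence Proposition~\ref{prop:suff} applies to the function $z$ given by Lemma~\ref{lem:key}.
\end{proof}

\section{Bunch Partitions}\label{sec:bunch}
Fix $G=(V,E)$ and $x\in\MP(G)$. A {\em bunch} is a set $E(u,v)$ with $x(E(u,v))\geq\gamma^8$. An edge that lies in no bunch is {\em loose}, and $\delta^\circ(v)$ denotes the set of loose edges at $v$. The bunches and the singletons of loose edges partition $E$. Borrowing the name from \cite{Yokoi}, we call this the {\em bunch partition}.

The {\em bunch graph} $H$ has the vertices of $V$ and a new vertex $v'$ for each $v\in V$. Every bunch $P=E(u,v)$ is a single edge of $H$ joining $u$ and $v$. In addition, $H$ has a {\em pendant edge} $vv'$ for each $v\in V$, which we denote by $v$ when it is used as an index. A matching of $H$ is to be read as follows: a vertex covered by a bunch is kept for that bunch alone, and a vertex covered by its pendant edge is kept for loose edges.

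Define a vector $y$ on the edges of $H$ by
\begin{equation}\label{eq:y}
y_P=(1-\gamma)x(P),\qquad y_v=(1-\gamma)x(\delta^\circ(v))+\gamma.
\end{equation}
Note that $y_P\geq\gamma^8/2$ and $y_v\geq\gamma$.

\begin{claim}\label{claim:y}
The vector $y$ belongs to $\MP(H)$.
\end{claim}
\begin{proof}
Given a matching of $G$, replace each edge lying in a bunch by that bunch, and each loose edge by the pendant edges at its two ends. The result is a matching of $H$. On indicator vectors, this operation is the linear map that sends $x$ to the vector with coordinates $x(P)$ and $x(\delta^\circ(v))$. That vector therefore lies in $\MP(H)$. The vector $y$ is a convex combination of it and the matching of all pendant edges.
\end{proof}

We want to replace $y$ by one matching while nearly preserving many polynomials. These have a variable $Y_p$ for each edge $p$ of $H$, and are of the form
\begin{equation}\label{eq:poly}
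f(Y)=\sum_{p}a_pY_p+\sum_{\{u,v\}}a_{uv}Y_uY_v\qquad(a_p,a_{uv}\geq0),
\end{equation}
where the second sum is over pairs of distinct vertices of $V$. Thus only pendant edges occur in quadratic terms. Let $\|f\|$ be the sum of all coefficients of $f$, and let $\|f\|_p$ be the sum of the coefficients of the terms containing $Y_p$. A finite family $\F$ of such polynomials is {\em admissible} if the following hold for all $f\in\F$ and all edges $p$ of $H$.
\begin{itemize}
\item[(a)] $\|f\|\leq\gamma^{-9}$.
\item[(b)] $\|f\|\cdot\|f\|_p$ is at most $\gamma^5$ if $p$ is pendant, and at most $\gamma^{18}$ if $p$ is a bunch.
\item[(c)] At most $\gamma^{-37}$ variables occur in $f$, and $Y_p$ occurs in at most $\gamma^{-37}$ members of $\F$.
\end{itemize}

The next proposition is proved in Section~\ref{sec:round}.

\begin{proposition}\label{prop:round}
For every admissible family $\F$, there are a matching $M$ of $H$ and numbers $\kappa(u,v)=\kappa(v,u)\geq0$, for distinct $u,v\in V$, such that
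\[\sum_{v}\kappa(u,v)\leq\frac12\qquad(u\in V)\]
and every $f\in\F$, written as in \eqref{eq:poly}, satisfies
\[|f(\one_M)-f(y)|\leq\gamma^2+\sum_{\{u,v\}}a_{uv}\kappa(u,v).\]
\end{proposition}

The numbers $\kappa(u,v)$ record correlations between pendant edges. The following example shows how these arise.

\begin{example}\label{ex:corr}
Suppose that $P=E(u,w)$ and $P'=E(v,w)$ both have weight $(1-\gamma)/2$, that $x(\delta^\circ(u))=x(\delta^\circ(v))=1/2$, and that $uv$ is a loose edge. Then $y_uy_v\geq1/4$. However, any random matching of $H$ with mean $y$ contains both $uu'$ and $vv'$ with probability at most $1-y_P-y_{P'}\leq2\gamma$. So the edge $uv$ is almost never usable. A whole class may consist of such edges. On the other hand, the bound on $\sum_v\kappa(u,v)$ will show that the weight lost at any one vertex is tiny. We can therefore restore it on a small reserved set of vertices.
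\end{example}

\section{Proof of the Key Lemma}\label{sec:proof}
All random choices below are handled by the following standard combination of McDiarmid's inequality \cite{McD} and the Lov\'asz Local Lemma (see \cite{AS}).

\begin{proposition}\label{prop:LLL}
Consider finitely many real functions $g$ of finitely many independent random variables $\xi_t$, each taking finitely many values. Suppose that changing $\xi_t$ changes $g$ by at most $b(g,t)$, where $\sum_tb(g,t)^2\leq s$ for every $g$. Let $\Lambda\geq2$. Suppose that each $g$ has $b(g,t)>0$ for at most $\Lambda$ indices $t$, and each $t$ has $b(g,t)>0$ for at most $\Lambda$ functions $g$. Then some outcome satisfies
\[|g-\Ex g|\leq2\sqrt{s\ln\Lambda}\]
for all $g$ simultaneously.
\end{proposition}
\begin{proof}
By McDiarmid's inequality, the bound fails for a given $g$ with probability at most $2\Lambda^{-8}$. This event is mutually independent of all but at most $\Lambda^2$ of the others. Since $2\mathrm e\Lambda^{-8}(\Lambda^2+1)\leq1$, the Local Lemma applies.
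\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take the bunch partition of $x$, the bunch graph $H$ and the vector $y$ of \eqref{eq:y}.

\paragraph{Bounding the support:}
Apply Theorem~\ref{thm:BF} to $\gamma^{-36}x$ and the sets $E_i$, $\delta^\circ(v)$, $E(u,v)$ and $E_i\cap\delta(v)$, with $t=6$, and multiply the result by $\gamma^{36}$. This gives a vector $\tilde x\geq0$ whose entries are multiples of $\gamma^{36}$, such that
\begin{equation}\label{eq:BF}
|\tilde x(X)-x(X)|\leq6\gamma^{36}
\end{equation}
for each of those sets $X$. A set $\delta(v)$ is the union of $\delta^\circ(v)$ and at most $\gamma^{-8}$ bunches. Hence
\begin{gather}
\tilde x(E_i)\leq3,\qquad\tilde x(\delta(v))\leq2,\qquad\tilde x(E_i\cap\delta(v))\leq7\gamma^{36},\label{eq:xt}\\
\tilde x(E(u,v))\leq2\gamma^8\quad\text{if $E(u,v)$ is not a bunch.}\label{eq:loose}
\end{gather}
In particular, the support of $\tilde x$ has at most $3\gamma^{-36}$ edges in each class and at most $2\gamma^{-36}$ edges at each vertex.

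\paragraph{Choosing a matching of the bunch graph:}
For $e\in E$, define the monomial
\[\mu_e(Y)=\begin{cases}Y_P/y_P&(e\text{ lies in the bunch }P),\\ Y_uY_v/(y_uy_v)&(e=uv\text{ is loose}).\end{cases}\]
It satisfies $\mu_e(y)=1$. Its coefficient is at most $2\gamma^{-8}$, and at most $\gamma^{-2}$ if $e$ is loose. For each class $E_i$ and vertex $u\in V$, put
\[F_i(Y)=\sum_{e\in E_i}\tilde x_e\,\mu_e(Y),\qquad Z_u(Y)=\sum_{e=uv\in\delta^\circ(u)}\tilde x_e\,Y_v/y_v.\]
Then $F_i(y)=\tilde x(E_i)$ and $Z_u(y)=\tilde x(\delta^\circ(u))$.

These polynomials form an admissible family. The edges $e$ whose monomials contain a given variable have a common end. So \eqref{eq:xt} and \eqref{eq:loose} give
\[\|F_i\|\leq6\gamma^{-8},\qquad\|F_i\|_p\leq14\gamma^{28},\qquad\|Z_u\|\leq2\gamma^{-1},\qquad\|Z_u\|_v\leq2\gamma^7.\]
No bunch occurs in $Z_u$, and so (a) and (b) hold. By the bounds on the support of $\tilde x$, each polynomial has at most $6\gamma^{-36}$ variables and each variable occurs in at most $4\gamma^{-36}$ polynomials. This gives (c).

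Let $M$ and $\kappa$ be given by Proposition~\ref{prop:round}, and define
\[z'_e=\tilde x_e\,\mu_e(\one_M),\qquad
z''_e=\begin{cases}\tilde x_e\,\kappa(u,v)/(y_uy_v)&(e=uv\text{ is loose}),\\0&(\text{otherwise}).\end{cases}\]
The conclusion of that proposition for $F_i$, together with \eqref{eq:BF}, yields
\begin{equation}\label{eq:mass}
z'(E_i)+z''(E_i)\geq\tilde x(E_i)-\gamma^2\geq x(E_i)-\gamma.
\end{equation}
We claim that every $u\in V$ satisfies
\begin{equation}\label{eq:load}
z'(\delta(u))\leq1+2\gamma,\qquad z''(\delta(u))\leq\gamma^6.
\end{equation}
If $M$ does not cover $u$, then $z'(\delta(u))=0$. If $M$ covers $u$ by a bunch $P$, then $z'$ vanishes on $\delta(u)\setminus P$, and
\[z'(\delta(u))=\frac{\tilde x(P)}{y_P}\leq\frac{1+6\gamma^{28}}{1-\gamma}\leq1+2\gamma.\]
If $M$ contains $uu'$, then $z'$ vanishes on the bunches at $u$. As $Z_u$ has no quadratic terms,
\[z'(\delta(u))=\frac{Z_u(\one_M)}{y_u}\leq\frac{x(\delta^\circ(u))+6\gamma^{36}+\gamma^2}{(1-\gamma)x(\delta^\circ(u))+\gamma}\leq\frac1{1-\gamma}\leq1+2\gamma.\]
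Finally, \eqref{eq:loose} gives $z''(\delta(u))\leq\gamma^{-2}\cdot2\gamma^8\sum_v\kappa(u,v)\leq\gamma^6$. This proves \eqref{eq:load}.

\paragraph{Reserving vertices:}
The sum $z'+z''$ may violate (ii), because $z''$ can be positive next to a bunch of $M$. We therefore put the two functions on disjoint sets of vertices. Let $R\subseteq V$ contain each vertex independently with probability $\gamma$, and set
\[w_e=\begin{cases}z'_e&(\text{no end of $e$ is in }R),\\ \gamma^{-2}z''_e&(\text{both ends of $e$ are in }R),\\0&(\text{otherwise}).\end{cases}\]
For every choice of $R$, we have
\begin{equation}\label{eq:w}
0\leq w_e\leq2\gamma^{-8}\tilde x_e\quad(e\in E),\qquad w_e\leq\gamma^{-4}\tilde x_e\quad(e\text{ loose}).
\end{equation}
By \eqref{eq:mass} and $x(E_i)\leq2$,
\[\Ex\,w(E_i)=(1-\gamma)^2z'(E_i)+z''(E_i)\geq(1-2\gamma)(x(E_i)-\gamma)\geq x(E_i)-5\gamma.\]
Moving a vertex $v$ into or out of $R$ changes $w(E_i)$ by at most $2\gamma^{-8}\tilde x(E_i\cap\delta(v))$. By \eqref{eq:xt}, these numbers are at most $14\gamma^{28}$, and their sum over $v$ is at most $12\gamma^{-8}$. In view of the bounds on the support of $\tilde x$, Proposition~\ref{prop:LLL} applies with $s=168\gamma^{20}$ and $\Lambda=\gamma^{-37}$. Since $2\sqrt{s\ln\Lambda}\leq\gamma$, we can fix $R$ so that $w(E_i)\geq x(E_i)-6\gamma$ for all $i$.

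Put $z=(1-2\gamma)w$. Then $z(E_i)\geq x(E_i)-10\gamma$ for all $i$.

\paragraph{Condition (i):}
By \eqref{eq:load}, $w(\delta(v))$ is at most $\gamma^4$ if $v\in R$, and at most $1+2\gamma$ otherwise. Thus $z(\delta(v))\leq1$. Also, \eqref{eq:xt} and \eqref{eq:w} give $z(E_i\cap\delta(v))\leq14\gamma^{28}\leq\gamma$.

\paragraph{Condition (ii):}
Suppose that $z(E(u,v))>\gamma$. Then $P=E(u,v)$ is a bunch, since otherwise \eqref{eq:loose} and \eqref{eq:w} would give $z(P)\leq2\gamma^4$. As $z''$ vanishes on $P$, we must have $P\in M$ and $u,v\notin R$. Now let $e\notin P$ be an edge at $u$ or $v$. We have $z'_e=0$ because $M$ is a matching, and $e$ has an end outside $R$. Hence $z_e=0$.
\end{proof}

\section{Matchings in the Bunch Graph}\label{sec:round}
It remains to prove Proposition~\ref{prop:round}. We approximate $y$ by an average of matchings and halve their number until only one is left. The first subsection analyzes one halving, and the second adds up the errors.

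Fix an admissible family $\F$. For $f\in\F$ and vectors $Y,Y'$ with entries in $[0,1]$, the form \eqref{eq:poly} implies
\begin{equation}\label{eq:lip}
|f(Y)-f(Y')|\leq\sum_p\|f\|_p\,|Y_p-Y'_p|,\qquad\sum_p\|f\|_p\leq2\|f\|.
\end{equation}

\subsection{Halving the Number of Matchings}
For a positive integer $N$, put
\[\rho_N=\gamma^{5/2}N^{-1/4}\sqrt{\ln(N/\gamma)},\qquad\ell=\lceil\gamma^{-12}\sqrt N\,\rceil.\]
Call a set $Q$ of edges of $H$ {\em short} if it forms a path or a cycle with at most $4\ell$ edges. For such $Q$ and $f\in\F$, let
\[b(f,Q)=\frac1N\sum_{p\in Q}\|f\|_p.\]

\begin{claim}\label{claim:conc}
Let $\mathcal Q$ be a finite family of short sets, with repetitions allowed, such that each edge lies in at most $N$ members. Attach an independent random variable with finitely many values to each member. For each $f\in\F$, let $g_f$ be a function of these variables that changes by at most $b(f,Q)$ when the variable of $Q$ is changed. Then some outcome satisfies $|g_f-\Ex g_f|\leq32\rho_N$ for all $f\in\F$.
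\end{claim}
\begin{proof}
A path or a cycle contains at most two pendant edges. So (b) and $\ell\leq2\gamma^{-12}\sqrt N$ give
\[\|f\|\,b(f,Q)\leq\frac{4\ell\gamma^{18}+2\gamma^5}{N}\leq\frac{5\gamma^5}{2\sqrt N}.\]
By \eqref{eq:lip}, we have $\sum_Qb(f,Q)\leq2\|f\|$. Hence $\sum_Qb(f,Q)^2\leq s:=5\gamma^5/\sqrt N$. By (c), each $f$ has $b(f,Q)>0$ for at most $N\gamma^{-37}$ members $Q$, and each $Q$ has $b(f,Q)>0$ for at most $4\ell\gamma^{-37}$ polynomials $f$. Both numbers are at most $\Lambda:=(N/\gamma)^{50}$. Proposition~\ref{prop:LLL} now gives the bound $2\sqrt{s\ln\Lambda}=2\sqrt{250}\,\rho_N\leq32\rho_N$.
\end{proof}

\begin{claim}\label{claim:halve}
Let $Y$ be the average of the indicator vectors of $2N$ matchings of $H$. Then there are an average $Y''$ of $N$ matchings and symmetric numbers $\kappa_N(u,v)\geq0$ such that $\sum_v\kappa_N(u,v)\leq1/(4N)$ for all $u$, and
\[|f(Y'')-f(Y)|\leq65\rho_N+\sum_{\{u,v\}}a_{uv}\kappa_N(u,v)\qquad(f\in\F).\]
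\end{claim}
\begin{proof}
Name the matchings $A_1,B_1,\dots,A_N,B_N$. Each symmetric difference $A_j\triangle B_j$ is a vertex-disjoint union of paths and cycles. We first break the long ones.

Divide every component with at least $\ell$ edges into {\em segments} of consecutive edges, each with at least $\ell$ and fewer than $2\ell$ edges. From every segment, choose one edge uniformly and independently. Let $C_j\subseteq A_j\triangle B_j$ be the set of edges chosen for the index $j$, and put
\[Y'=Y-\frac1{2N}\sum_{j}\one_{C_j},\qquad g_f=\frac1{2N}\sum_j\sum_{p\in C_j}\|f\|_p.\]
By \eqref{eq:lip}, we have $|f(Y')-f(Y)|\leq g_f$. An edge belongs to $C_j$ with probability at most $1/\ell$, so (a) and \eqref{eq:lip} give
\[\Ex g_f\leq\|f\|/\ell\leq\gamma^3/\sqrt N\leq\rho_N.\]
Changing the choice in a segment $Q$ changes $g_f$ by at most $b(f,Q)$. By Claim~\ref{claim:conc}, applied to the segments, we can fix the sets $C_j$ so that
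\begin{equation}\label{eq:cut}
|f(Y')-f(Y)|\leq33\rho_N\qquad(f\in\F).
\end{equation}

Call the edge sets of the components of $(A_j\triangle B_j)\setminus C_j$ the {\em $j$-pieces}. A piece either has fewer than $\ell$ edges or lies within at most two segments, so it is short. For every $j$ and every $j$-piece $Q$, take an independent uniform sign $\sigma_{j,Q}$. Select $Q\cap A_j$ if the sign is $+1$, and $Q\cap B_j$ otherwise. Let $M_j$ consist of $A_j\cap B_j$ and the sets selected from the $j$-pieces. These pieces are vertex-disjoint from each other and from $A_j\cap B_j$, so $M_j$ is a matching. The average of $M_1,\dots,M_N$ is
\begin{equation}\label{eq:signs}
Y''=Y'+\frac1{2N}\sum_{j,Q}\sigma_{j,Q}\,(\one_{Q\cap A_j}-\one_{Q\cap B_j}).
\end{equation}

For distinct $u,v\in V$, define
\[\kappa_N(u,v)=\frac1{4N^2}\,\bigl|\{\,j\mid uu'\text{ and }vv'\text{ lie in the same $j$-piece}\,\}\bigr|.\]
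A piece has at most two pendant edges, so $\sum_v\kappa_N(u,v)\leq1/(4N)$. By \eqref{eq:signs} and the independence of the signs, $\Ex Y''=Y'$ and
\[|\Ex[Y''_uY''_v]-Y'_uY'_v|\leq\kappa_N(u,v).\]
It follows that
\begin{equation}\label{eq:bias}
|\Ex f(Y'')-f(Y')|\leq\sum_{\{u,v\}}a_{uv}\kappa_N(u,v).
\end{equation}
By \eqref{eq:lip} and \eqref{eq:signs}, reversing $\sigma_{j,Q}$ changes $f(Y'')$ by at most $b(f,Q)$. Claim~\ref{claim:conc}, now applied to the pieces, gives signs such that $|f(Y'')-\Ex f(Y'')|\leq32\rho_N$ for all $f\in\F$. Adding \eqref{eq:cut} and \eqref{eq:bias} finishes the proof.
\end{proof}

\subsection{Rounding to a Single Matching}
\begin{proof}[Proof of Proposition~\ref{prop:round}]
By Claim~\ref{claim:y}, $y$ is a convex combination of matchings of $H$. Round its coefficients down to multiples of $2^{-r}$ and give the remaining weight to the empty matching. This yields an average $Y$ of $2^r$ matchings. Since $\F$ is finite, we can take $r$ so large that $|f(Y)-f(y)|\leq\gamma^2/2$ for all $f\in\F$.

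Apply Claim~\ref{claim:halve} with $N=2^{r-1},2^{r-2},\dots,1$ in turn. The last vector obtained is $\one_M$ for a matching $M$. Let $\kappa$ be the sum of the functions $\kappa_N$. Then
\[\sum_v\kappa(u,v)\leq\sum_{j\geq0}\frac1{4\cdot2^j}=\frac12.\]
The remaining errors add up to at most
\[65\sum_{j\geq0}\rho_{2^j}=65\gamma^{5/2}\sum_{j\geq0}2^{-j/4}\sqrt{j\ln2+\ln(1/\gamma)}=O\bigl(\gamma^{5/2}\sqrt{\ln(1/\gamma)}\bigr).\]
The implied constant is absolute; in particular, it does not depend on $r$ or $H$. So this sum is at most $\gamma^2/2$ for small $\gamma$, as required.
\end{proof}

\begin{remark}
The proof of Corollary~\ref{cor:delay} uses only that $a\mapsto a+\tau(e)$ is injective. The corollary therefore remains true when each edge permutes the colors arbitrarily between its two ends, as in \cite{Geo}. We have not tried to optimize the exponent $c$. Our method does not reach the bound $\Delta(G)+1$ conjectured by Haxell, Wilfong and Winkler.
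\end{remark}

\end{document}
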